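\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{obs}{Remark}

\begin{document}

\title{A Short Proof of the Evolutionary Robustness\\ of Forgiveness and Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the replicator dynamics of the infinitely repeated prisoners' dilemma with patient players and rare mistakes. Dal B\'o and Pujals showed that star-type strategies, among them win-stay-lose-shift and trigger strategies, have basins of attraction whose size does not depend on the set of invaders. We give a short proof of this theorem by counting how often an invader departs from the resident strategy. The proof needs one hypothesis fewer and gives an explicit size for the basin. We also show that every strategy with a uniformly large basin is efficient, and hence forgiving, whether or not it is symmetric.
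\end{abstract}

\section{Introduction}

Patient players can sustain many different outcomes in a repeated game, and evolution offers one way to choose among them. Dal B\'o and Pujals (2012), henceforth DP, propose a demanding test for the prisoners' dilemma with mistakes. A strategy has a \emph{uniformly large basin of attraction} if, under the replicator dynamics, it eliminates every invasion below a fixed size, no matter which finite set of strategies takes part and no matter how patient the players are, provided that mistakes are rare enough.

The main theorem of DP is that a large class of strategies passes this test. These \emph{star-type} strategies are the uniformly efficient and uniformly strict equilibria that also satisfy a responsiveness condition.\footnote{This is Theorem 6 of DP. We follow the numbering of the revised version of arXiv:1205.0958, in which star-type strategies are defined.} Their proof goes through a result on quadratic forms over the simplex, a ``trifecta'' condition on pairs of invaders, a ``cross ratio'' condition on single invaders, a series of approximations by paths without mistakes, and an analysis of the frequencies of the four outcomes along those paths.

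We replace this chain with one lemma. Attach to each invader the expected discounted number of times it departs from the resident strategy when matched with a resident. By strictness, each departure costs the invader an amount of order $1-\de$, where $\de$ is the discount factor. By efficiency, each departure costs the resident at most an amount of the same order, and this is also the most that two invaders can gain from their first departure onwards. The three effects are thus controlled by the same count, which factors out of the replicator equation. This proves the theorem (Theorem \ref{main} below) without the responsiveness condition.

In the other direction, DP show that a strategy with a uniformly large basin cannot be unforgiving, that it is efficient if it is symmetric, and that in general its inefficiency is bounded by its degree of asymmetry. They ask whether an inefficient asymmetric strategy can pass the test. We show that it cannot. A single argument (Theorem \ref{eff}) gives this answer and contains the three earlier results. It is independent of the proof of Theorem \ref{main}.

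Several of the ideas we use come from earlier work. From DP we take the model, the decomposition of payoffs at the histories where strategies first differ, and the use of efficiency to bound the joint payoff of two invaders. Our count of departures rests on the telescoping sum behind the one-shot deviation principle (Blackwell 1965), known in reinforcement learning as the performance difference lemma (Kakade and Langford 2002). Treating a group of invaders as one mixed strategy is standard in the study of invasion barriers (see Weibull 1995). What we add is the observation that one count bounds all the terms at once, so that the cross ratio condition is a consequence of efficiency and strictness.

The invader in our efficiency proof uses a secret handshake (Robson 1990), in the signal-and-reply form of Fudenberg and Maskin (1990). Fudenberg and Maskin (1990, 1993) obtain efficiency for strategies of finite complexity; see also Maskin (2009). Their argument starts from a worst history, and DP descend through worse and worse histories. We use instead a contraction inequality, which requires neither finite complexity nor symmetry.

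\section{Model and definitions}

The model is that of DP. We recall it together with a few elementary facts. No result from the literature is needed in the proofs.

\subsection{The repeated game with trembles}

In each period two players choose between $C$ and $D$. Each chosen action is implemented with probability $p$ and reversed otherwise, independently across players and periods. Stage payoffs are $u(D,C)=T$, $u(C,C)=R$, $u(D,D)=P$ and $u(C,D)=S$, where $T>R>P>S$ and $2R>T+S$.

A history $h$ is a finite sequence of pairs of implemented actions, with the player's own action listed first. Its length is $|h|$, and $\hat h$ is the same history as seen by the opponent. A strategy assigns an action to every history. We write $s^h$ for the strategy that differs from $s$ at $h$ and nowhere else.

Let $U(\si,\tau|h)\in[S,T]$ be the expected discounted payoff from $h$ onwards, normalized by $1-\de$, of a player who has seen $h$ and uses $\si$ against an opponent who uses $\tau$. At the empty history we write $U(\si,\tau)$, and we add the subscripts $\de,p$ when necessary. Let $\pi_{\si,\tau}(h)=\pi_{\tau,\si}(\hat h)$ be the probability that this player sees $h$. It is positive for every $h$ when $0<p<1$. The value $p=1$ will serve only as an auxiliary case.

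We use three facts. First, put $\la=(T-R)/(R-S)$, so that $0<\la<1$. Each of the four outcomes satisfies $R-u(b,a)\geq-\la[R-u(a,b)]$ and $u(a,b)+u(b,a)\leq 2R$. Averaging,
\begin{equation}\label{feas}
R-U(\tau,\si|\hat h)\geq-\la\,[R-U(\si,\tau|h)],\qquad U(\si,\tau|h)+U(\tau,\si|\hat h)\leq 2R.
\end{equation}
Second, let $F$ be a set of histories none of which extends another. If the pairs $(\si,\tau)$ and $(\si',\tau')$ prescribe the same actions until the first player's history reaches $F$, then conditioning on the history at which this happens gives
\begin{equation}\label{first}
U(\si,\tau)-U(\si',\tau')=\sum_{h\in F}\de^{|h|}\pi_{\si,\tau}(h)\,[U(\si,\tau|h)-U(\si',\tau'|h)].
\end{equation}
Third, rare trembles have a uniformly small effect (see Appendix \ref{app:tremble}):
\begin{equation}\label{tremble}
|U_{\de,p}(\si,\tau|h)-U_{\de,1}(\si,\tau|h)|\leq 2(T-S)\frac{1-p}{1-\de}.
\end{equation}

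Throughout, $s$ denotes the resident strategy, and
\[
V(h)=U(s,s|h),\qquad \rho(h)=R-V(h),\qquad \eta=\sup_h\rho(h),\qquad \xi=(1-\de)(T-S).
\]
Thus $\eta$ is the largest shortfall from mutual cooperation, and $\xi$ is the most that a single period can matter. By (\ref{feas}), $\rho(\hat h)\geq-\la\rho(h)$. At the empty history this gives $\eta\geq0$, and then
\begin{equation}\label{band}
R-\eta\leq V(h)\leq R+\eta\quad\text{for every }h.
\end{equation}

\subsection{Replicator dynamics}

Take a finite set of strategies $\{s_1,\dots,s_n\}$ with $s_1=s$, and extend $U$ bilinearly to distributions $x$ over this set. The replicator dynamics are $\dot x_i=x_i[U(s_i,x)-U(x,x)]$. Write $x=(1-\e)s+\e y$, where $\e=1-x_1$ is the share of invaders and $y$ is their distribution over $s_2,\dots,s_n$. Since $U(s,x)-U(x,x)=\e[U(s,x)-U(y,x)]$, we have
\begin{equation}\label{rep}
\dot\e=-\e(1-\e)\Big\{(1-\e)[U(s,s)-U(y,s)]-\e\,[U(y,y)-U(s,y)]\Big\}.
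\end{equation}
As in DP, the distance from $x$ to $s$ is measured by $\e$. The \emph{local basin} of $s$ consists of $s$ and of the states at which $\dot\e<0$ and from which the trajectory converges to $s$.

\subsection{Uniformly large basins}

A statement holds \emph{for $\de$ and $p$ large} if it holds for all $\de_0<\de<1$ and $p(\de)<p<1$, for some $\de_0\in(0,1)$ and some increasing function $p:[\de_0,1]\to[0,1]$ that equals one only at $\de=1$. Finitely many such statements can be combined by taking the largest thresholds. The constants $K$, $C_0$ and $C_1$ below do not depend on $\de$ or $p$.

\begin{defi}
The strategy $s$ has a \emph{uniformly large basin} if there is $K\in(0,1)$ such that, for $\de$ and $p$ large and for every finite set of strategies containing $s$, all states with $\e\leq K$ lie in the local basin of $s$. If this is required only for sets of two strategies, $s$ has a uniformly large basin \emph{against single invaders}.
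\end{defi}

\section{Efficiency and forgiveness}

We begin with what a large basin implies.

\begin{defi}
The profile $(s,s)$ is \emph{uniformly efficient} if there is $C_1>0$ such that $\eta\leq C_1(1-p^2\de)$ for $\de$ and $p$ large.
\end{defi}

\begin{teo}\label{eff}
If $s$ has a uniformly large basin against single invaders, then $(s,s)$ is uniformly efficient, and $\lim_{\de\to1}\lim_{p\to1}U_{\de,p}(s,s|h)=R$ for every history $h$.
\end{teo}

The idea is to let an invader send a signal at a history where its payoff is low. If the signal is answered, both players cooperate from then on. The resident can resist this only if sending the signal makes the payoff lower still, and payoffs cannot keep falling.

\begin{proof}
Fix $\de>\de_0$ and put $L=(1-K)/K$. Letting $\e\to0$ and $\e=K$ in (\ref{rep}), we find that for $p>p(\de)$ and every $s'\neq s$,
\begin{equation}\label{barrier}
0\leq U(s,s)-U(s',s),\qquad U(s',s')-U(s,s')\leq L\,[U(s,s)-U(s',s)].
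\end{equation}
Suppose that $s'$ differs from $s$ only at $h$, $\hat h$ and their extensions. Expand both differences by (\ref{first}) with $F=\{h,\hat h\}$, cancel the positive factor $\de^{|h|}\pi_{s,s}(h)=\de^{|h|}\pi_{s,s}(\hat h)$, and let $p\to1$ using (\ref{tremble}). This shows that (\ref{barrier}) holds at $p=1$ with each $U(\cdot,\cdot)$ replaced by $\sum_{k\in F}U(\cdot,\cdot|k)$. We work with this form of (\ref{barrier}), and with $p=1$, until the last paragraph.

Consider first a history $h\neq\hat h$. Call the player who sees $h$ the sender and the other one the receiver. Let $g$ be the sender's history after one more period, in which only the sender departs from $s$. Let $f$ be the sender's history after a further period, in which only the receiver departs from $s$. Define $s'$ to take the action opposite to that of $s$ at $h$ and at $\hat g$, to cooperate at $f$, $\hat f$ and all their extensions, and to follow $s$ elsewhere. Since $h\neq\hat h$ and $g\neq\hat g$, it follows $s$ at $\hat h$ and at $g$. There are three matches to consider.
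\begin{itemize}
\item If only the receiver uses $s'$, then $g$ does not occur and play is that of $(s,s)$. Hence $U(s,s'|h)=V(h)$ and $U(s',s|\hat h)=V(\hat h)$.
\item If only the sender uses $s'$, then $g$ occurs but $f$ does not, and from $g$ on play is that of $(s,s)$. Hence $U(s',s|h)\geq V(g)-\xi$ and $U(s,s'|\hat h)\leq V(\hat g)+\xi$.
\item If both use $s'$, they cooperate for ever after two periods, and each obtains at least $R-2\xi$.
\end{itemize}
The second inequality in (\ref{barrier}) now gives $\rho(h)+\rho(\hat g)-5\xi\leq L[\rho(g)-\rho(h)+\xi]$. As $\rho(\hat g)\geq-\la\rho(g)$,
\[
(L+1)\rho(h)\leq(L+\la)\rho(g)+(L+5)\xi .
\]
Both $h$ and $g$ differ from their mirror images, and $\rho$ is bounded. Taking the supremum over all such histories, we obtain $\rho(h)\leq(L+5)\xi/(1-\la)$ whenever $h\neq\hat h$.

If $h=\hat h$, define $g$ as before and note that $g\neq\hat g$. The first inequality in (\ref{barrier}), with $s'=s^h$, gives $V(h)\geq V(g)-\xi$. Therefore, at $p=1$,
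\[
\eta\leq\Big(1+\frac{L+5}{1-\la}\Big)(T-S)(1-\de).
\]

Together with (\ref{tremble}) and (\ref{band}), this gives the double limit. For $1-p<(1-\de)^2$, trembles raise $\eta$ by at most $2(T-S)(1-\de)$, by (\ref{tremble}). Uniform efficiency follows because $1-\de\leq1-p^2\de$.
\end{proof}

Theorem \ref{eff} contains Theorems 2 and 3 of DP. It also contains their Theorem 1, which concerns \emph{unforgiving} strategies, those that defect at every extension of some history.

\begin{cor}
A strategy with a uniformly large basin is not unforgiving.
\end{cor}

\begin{proof}
If $s$ defects at $h$ and at all its extensions, then $U_{\de,1}(s,s|\hat h)\leq P<R$ for every $\de$, contrary to Theorem \ref{eff}.
\end{proof}

\section{A sufficient condition for a uniformly large basin}

We now turn to the main theorem. Let
\[
c=\inf_h\,[V(h)-U(s^h,s|h)]
\]
be the smallest loss from a one-shot deviation.

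\begin{defi}
The profile $(s,s)$ is \emph{uniformly strict} if there is $C_0>0$ such that $c\geq C_0(1-p^2\de)$ for $\de$ and $p$ large.\footnote{DP impose this lower bound on $V(h)-U(s',s|h)$ for every $s'$ with $s'(h)\neq s(h)$. Their condition implies ours, by taking $s'=s^h$.}
\end{defi}

\begin{teo}\label{main}
If $(s,s)$ is uniformly strict and uniformly efficient, then $s$ has a uniformly large basin. One may take any positive
\[
K<\frac{C_0}{C_0+T-S+4C_1}.
\]
\end{teo}

The proof compares all payoffs with a single quantity,
\[
d(\si)=\sum_{h:\,\si(h)\neq s(h)}\de^{|h|}\pi_{\si,s}(h),
\]
the expected discounted number of periods in which $\si$, matched with $s$, chooses an action that $s$ would not have chosen in its place. It is finite, and it is positive for $\si\neq s$ because every history has positive probability.

\begin{lem}\label{count}
Fix $\de,p\in(0,1)$. For all strategies $\si$ and $\tau$,
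\begin{align}
U(s,s)-U(\si,s)&\geq c\,d(\si),\label{loss}\\
U(s,s)-U(s,\si)&\leq(\xi+2\eta)\,d(\si),\label{harm}\\
U(\si,\tau)+U(\tau,\si)-2U(s,s)&\leq2\eta\,[d(\si)+d(\tau)].\label{gain}
\end{align}
\end{lem}

\begin{proof}
Let $\si_t$ follow $\si$ at histories of length less than $t$ and $s$ at all others. Then $\si_t$ and $\si_{t+1}$ differ only on $F_t=\{h:|h|=t,\ \si(h)\neq s(h)\}$, and from $h\in F_t$ on they behave as $s$ and $s^h$ respectively. Applying (\ref{first}) to $F_t$ and to its mirror image,
\begin{align*}
U(\si_t,s)-U(\si_{t+1},s)&=\sum_{h\in F_t}\de^t\pi_{\si,s}(h)\,[V(h)-U(s^h,s|h)],\\
U(s,\si_t)-U(s,\si_{t+1})&=\sum_{h\in F_t}\de^t\pi_{\si,s}(h)\,[V(\hat h)-U(s,s^h|\hat h)].
\end{align*}
The first bracket is at least $c$. The two terms in the second bracket are averages of numbers of the form $(1-\de)u(a,b)+\de V(k)$, so by (\ref{band}) they differ by at most $\xi+2\eta$. Now sum over $t$. Since $\si_0=s$, and replacing $\si$ by $\si_t$ changes payoffs by at most $\de^t(T-S)$, we obtain (\ref{loss}) and (\ref{harm}).

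For (\ref{gain}), let $F$ be the set of histories $h$ at which, for the first time, $\si(h)\neq s(h)$ or $\tau(\hat h)\neq s(\hat h)$. Applying (\ref{first}) to $F$ and to its mirror image, the left side of (\ref{gain}) equals
\[
\sum_{h\in F}\de^{|h|}\pi_{s,s}(h)\,[U(\si,\tau|h)+U(\tau,\si|\hat h)-V(h)-V(\hat h)].
\]
By (\ref{feas}) and (\ref{band}), each bracket is at most $2R-2(R-\eta)=2\eta$. Neither player departs from $s$ before $h\in F$, so $\pi_{s,s}(h)=\pi_{\si,s}(h)=\pi_{\tau,s}(\hat h)$. Each weight $\de^{|h|}\pi_{s,s}(h)$ is therefore a term of $d(\si)$ or of $d(\tau)$, and the weights add up to at most $d(\si)+d(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\de$ and $p$ large and a finite set of strategies, and let $d(y)=\sum_{i\geq2}y_i\,d(s_i)$. Average (\ref{loss}) and (\ref{harm}) with weights $y_i$, and (\ref{gain}) with weights $y_iy_j$. The last of these becomes $U(y,y)-U(s,s)\leq2\eta\,d(y)$, and so
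\[
U(s,s)-U(y,s)\geq c\,d(y),\qquad U(y,y)-U(s,y)\leq(\xi+4\eta)\,d(y).
\]
Substituting in (\ref{rep}),
\[
\dot\e\leq-\e(1-\e)\,d(y)\,[(1-\e)c-\e(\xi+4\eta)].
\]
Since $1-\de\leq1-p^2\de$, for $\e\leq K$ the bracket is at least
\[
(1-p^2\de)\,[(1-K)C_0-K(T-S+4C_1)]>0.
\]
Moreover $d(y)\geq\min_{i\geq2}d(s_i)>0$. Hence there is $\alpha>0$ such that $\dot\e\leq-\alpha\e$ throughout the region $\e\leq K$. A trajectory that starts in this region stays in it, and $\e$ decreases to zero.
\end{proof}

\begin{obs}
The same averaging gives Theorem 4 of DP. Write $N(\si)=U(s,s)-U(\si,s)$ and suppose that $N(\si)>0$ for $\si\neq s$. The trifecta condition provides $M\geq0$ such that, for $\de$ and $p$ large and all invaders $\si$ and $\tau$,
\[
U(\si,\tau)+U(\tau,\si)-U(s,\si)-U(s,\tau)\leq M\max\{N(\si),N(\tau)\}.
\]
Bounding the maximum by the sum and averaging, we get $U(y,y)-U(s,y)\leq MN(y)$. By (\ref{rep}), any $K<1/(1+M)$ will do.
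\end{obs}

\section{Strategies with uniformly large basins}

\subsection{Star-type strategies}

DP call $s$ a \emph{star-type} strategy if $(s,s)$ is uniformly efficient and uniformly strict and, in addition, $s$ is ``sufficiently responsive,'' which is an inequality among the discounted frequencies of the payoffs $T$, $S$ and $P$. The first two properties are the hypotheses of Theorem \ref{main}, so their main theorem follows.

\begin{cor}[DP, Theorem 6]
Every star-type strategy has a uniformly large basin.
\end{cor}

Likewise, Theorem \ref{main} is their Theorem 5 with the cross ratio hypothesis removed. Combined with Theorem \ref{eff}, it tells us exactly which uniformly strict equilibria are robust.

\begin{cor}
If $(s,s)$ is uniformly strict, the following are equivalent: (i) $s$ has a uniformly large basin; (ii) $s$ has a uniformly large basin against single invaders; (iii) $(s,s)$ is uniformly efficient.
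\end{cor}

\subsection{Existence}

The trigger strategy $Tn$ keeps a counter $k\in\{0,\dots,n\}$ that starts at zero. It cooperates when $k=0$ and defects otherwise. The counter is reset to $n$ whenever either player's implemented action differs from the prescribed one, and otherwise moves to $\max\{k-1,0\}$. Win-stay-lose-shift cooperates in the first period and after any period in which the two implemented actions were equal, and defects otherwise.

\begin{teo}[DP, Theorems 7 and 8]\label{exist}
If $n(R-P)>T-R$, then $Tn$ has a uniformly large basin. If $2R>T+P$, so does win-stay-lose-shift. With $n=1$ in the latter case, one may take any positive
\[
K<\frac{\mu}{\mu+T-S+4n(R-P)},\qquad\text{where }\mu=\min\{P-S,\ n(R-P)-(T-R)\}.
\]
\end{teo}

The proof is a computation of $c$ and $\eta$, given in Appendix \ref{app:exist}. Since $R>P$, the condition on $n$ can be met in every prisoners' dilemma. As an example, for $(T,R,P,S)=(4,3,1,0)$ and any $K<1/13$, win-stay-lose-shift eliminates every invasion of size at most $K$, for $\de$ and $p$ large.

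\section{Conclusions}

A uniformly strict equilibrium of the repeated prisoners' dilemma has a uniformly large basin of attraction precisely when it is uniformly efficient. Efficiency is sufficient because it keeps all continuation payoffs so close together that an invader can neither hurt the resident nor help another invader by more than a fixed multiple of its own loss. It is necessary because otherwise invaders could profit from a signal that costs them little. We have not characterized the strategies with a uniformly large basin among equilibria that are not uniformly strict, although Theorem \ref{eff} shows that they too must be efficient.

\appendix
\section{Proofs}

\subsection{Proof of inequality (\ref{tremble})}\label{app:tremble}

Starting from $h$, play with trembles coincides with play without them until the first tremble. The probability of a tremble within $t+1$ periods is at most $2(t+1)(1-p)$. The two payoffs therefore differ by at most
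\[
(1-\de)\sum_{t\geq0}\de^t\,2(t+1)(1-p)(T-S)=2(T-S)\frac{1-p}{1-\de}.
\]
\qed

\subsection{Proof of Theorem \ref{exist}}\label{app:exist}

Both strategies are automata whose state $k\in\{0,\dots,n\}$ is the same at $h$ and $\hat h$, and which cooperate exactly in state $0$. The state moves to $\max\{k-1,0\}$ if both players conform, and to $n$ if exactly one does not. Win-stay-lose-shift differs from $T1$ only in the transition that follows a departure by both players, which plays no role below.

Let $p=1$. The continuation payoff in state $k$ is $V_k=R-(1-\de^k)(R-P)$, so $\eta\leq n(R-P)(1-\de)$. A one-shot deviation in state $0$ loses
\[
R-(1-\de)T-\de V_n=(1-\de)\big[(\de+\dots+\de^n)(R-P)-(T-R)\big],
\]
and a one-shot deviation in a state $k\geq1$ loses
\[
(1-\de)(P-S)+\de(V_{k-1}-V_n)\geq(1-\de)(P-S).
\]
Hence $c\geq(\mu-o(1))(1-\de)$ as $\de\to1$, and $\mu>0$ by hypothesis.

Now let $p>1-(1-\de)^3$. By (\ref{tremble}), trembles change $\eta$ and $c$ by at most $4(T-S)(1-\de)^2$. Also $1-\de\leq1-p^2\de\leq(1-\de)+2(1-\de)^3$. Thus $(s,s)$ is uniformly strict with any positive $C_0<\mu$ and uniformly efficient with any $C_1>n(R-P)$. Theorem \ref{main} completes the proof.\qed

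\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
\item Blackwell, D. (1965). Discounted dynamic programming. \emph{Annals of Mathematical Statistics} 36, 226--235.
\item Dal B\'o, P. and E. R. Pujals (2012). The evolutionary robustness of forgiveness and cooperation. arXiv:1205.0958, revised 2020.
\item Fudenberg, D. and E. Maskin (1990). Evolution and cooperation in noisy repeated games. \emph{American Economic Review} 80(2), 274--279.
\item Fudenberg, D. and E. Maskin (1993). Evolution and repeated games. Unpublished manuscript, as described in Dal B\'o and Pujals (2012).
\item Kakade, S. and J. Langford (2002). Approximately optimal approximate reinforcement learning. \emph{Proceedings of the 19th International Conference on Machine Learning}, 267--274.
\item Maskin, E. (2009). Evolution, cooperation, and repeated games. In \emph{Games, Groups, and the Global Good}, Springer, 79--84.
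\item Robson, A. J. (1990). Efficiency in evolutionary games: Darwin, Nash and the secret handshake. \emph{Journal of Theoretical Biology} 144, 379--396.
\item Weibull, J. W. (1995). \emph{Evolutionary Game Theory}. MIT Press.
\end{list}

\end{document}
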